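\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\udd}{\mathrm{d}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A short proof of the criteria for an invariant measure of the
stochastic Cauchy problem with cylindrical L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Kumar and Riedle on
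stationary solutions of the stochastic Cauchy problem driven by an arbitrary
cylindrical L\'evy process. Their general criterion is derived from the
L\'evy--Khintchine formula and two elementary inequalities, and one of its
four conditions turns out to be redundant. Their logarithmic criterion for
semigroups with a spectral decomposition is obtained under a weaker assumption
on the eigenvalues, which is optimal and covers the heat semigroup in every
dimension.
\end{abstract}

\section{Introduction}

Cylindrical L\'evy processes, in the sense of Applebaum and Riedle \cite{AR},
model random perturbations with jumps which are too rough to take values in
the state space. Riedle \cite{OU} constructed an integral of deterministic
functions with respect to such a process, and Kumar and Riedle
\cite{KRcauchy} used it to solve the stochastic Cauchy problem
\begin{equation}\label{eq.SCP}
\udd Y(t)=AY(t)\ud t+B\ud L(t),\qquad t\ge 0.
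\end{equation}
In this equation $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert
space $V$, the noise $L$ is a cylindrical L\'evy process in a Hilbert space
$U$, and $B\colon U\to V$ is linear and bounded. The long-time behaviour of
\eqref{eq.SCP} is governed by the laws $\nu_t$ of $\int_0^tT(s)B\ud L(s)$. The
main theorem of Kumar and Riedle in \cite[Th.~3.6]{KR} characterises the weak
convergence of $\nu_t$ by four conditions. Their second theorem,
\cite[Th.~4.1]{KR}, replaces these by two logarithmic moment conditions if $-A$
is diagonal with eigenvalues satisfying $\sum_k1/\lambda_k<\infty$. We prove
both theorems under the hypotheses of \cite{KR}, with somewhat stronger
conclusions.

For genuine L\'evy noise, such criteria were obtained by Sato and Yamazato
\cite{SY}, among others, in finite dimensions, and by Chojnowska-Michalik
\cite{CM87,CM97} in Hilbert spaces. Related results for generalised Mehler
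semigroups are due to Fuhrman and R\"ockner \cite{FR} and to Ouyang and
R\"ockner \cite{OR}. Priola and Zabczyk \cite{PZ} treated noise with
independent coordinates. For arbitrary cylindrical noise, the only proof known
to us is the one in \cite{KR}. It first extends a cylindrical measure to a
L\'evy measure (Lemmas 3.7--3.9 there), using tightness of finite-dimensional
approximations, a continuity result from \cite{Rinf} and a domination theorem
from \cite{OU}. It then applies the compactness criterion for infinitely
divisible laws \cite[Th.~VI.5.3]{Par} in both directions. The second theorem
requires, in addition, a long analysis of the cylindrical drift.

None of these steps is needed here. Since each $\nu_t$ is a genuine measure, so
is its L\'evy measure, and these L\'evy measures increase to a measure. There
is thus nothing to extend, and all conditions except the one on the drift say
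that a single increasing real function $\kappa_t$ is bounded. One inequality
shows that the centred integrals are then Cauchy in probability, and a second
one gives the converse. The tools are classical. Monotonicity of the
characteristics is exploited in \cite{FR} and in \cite{KR} itself. Averaging a
characteristic function against Gaussian measures comes from the proof of the
Minlos--Sazonov theorem, see \cite[Ch.~VI]{Par}, and also appears in
\cite[Le.~3.9]{KR}. The quadratic growth bound in Lemma \ref{le.lower} is the
usual one for negative definite functions \cite{BF}. Our contribution is the
observation that these tools suffice.

Section \ref{se.prelim} lists the facts which we use without proof. The main
theorem is proved in Section \ref{se.invariant}. In Section \ref{se.stable} we
reduce it to a single condition for exponentially stable semigroups, deduce the
logarithmic criterion, and close with two examples.

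\section{Preliminaries}\label{se.prelim}

The Hilbert spaces $U$ and $V$ are real and separable. We fix an orthonormal
basis $(h_k)_{k\in\N}$ of $V$, and write $\pi_n$ for the orthogonal projection
onto the span of $h_1,\dots,h_n$ and $B_V$ for the open unit ball. The space
$\M(V)$ of Borel probability measures on $V$ carries the topology of weak
convergence. The characteristic function of $\nu\in\M(V)$ is $\phi_\nu$, and
$F\nu$ is the image of $\nu$ under a bounded operator $F$. Recall that
convergent sequences in $\M(V)$ are tight, that convolution is continuous, and
that $E[\|X-X'\|^2\wedge1]^{1/2}$ is a complete metric for convergence in
probability.

By the L\'evy--Khintchine theorem \cite[Th.~VI.4.10]{Par}, an infinitely
divisible $\nu\in\M(V)$ satisfies $\phi_\nu=e^{\Phi}$ with
\begin{equation}\label{eq.LK}
\Phi(v)=i\scapro{c}{v}-\tfrac12\scapro{Sv}{v}
+\int_V\big(e^{i\scapro{h}{v}}-1-i\scapro{h}{v}\1_{B_V}(h)\big)\,\xi(\udd h)
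\end{equation}
for unique characteristics $(c,S,\xi)$. Here $c\in V$ is the drift, $S$ is a
positive symmetric operator, $\xi$ is a Borel measure on $V\setminus\{0\}$, and
\[
\kappa(\nu):=\tr S+\int_V\big(\|h\|^2\wedge1\big)\,\xi(\udd h)<\infty .
\]
By uniqueness, the characteristics, and hence $\kappa$, are additive under
convolution. Replacing $v$ by $F^*v$ in \eqref{eq.LK} shows that $F\nu$ has the
characteristics
\begin{equation}\label{eq.image}
\Big(Fc+\int_VFh\,\big(\1_{B_V}(Fh)-\1_{B_V}(h)\big)\,\xi(\udd h),\quad
FSF^*,\quad \xi\circ F^{-1}\Big),
\end{equation}
where mass at the origin is discarded.

A cylindrical L\'evy process $L$ is a family of continuous linear maps
$L(t)\colon U\to L^0(\Omega;\R)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is
a L\'evy process for all $u_1,\dots,u_n\in U$. It satisfies
$E[e^{iL(t)u}]=e^{t\Psi(u)}$ with
\[
\Psi(u)=ia(u)-\tfrac12\scapro{Qu}{u}
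+\int_U\big(e^{i\scapro{w}{u}}-1-i\scapro{w}{u}\1_{B_\R}(\scapro{w}{u})\big)
\,\mu(\udd w),
\]
where $(a,Q,\mu)$ are its cylindrical characteristics; see \cite{AR,Rinf}. As
$\mu$ is only a cylindrical measure, we apply it only to sets and functions
which depend on finitely many linear functionals.

The integral $\int_0^tg\ud L$ of a regulated function $g\colon[0,t]\to U$ is
linear in $g$, and by \cite[Le.~5.4]{OU} it satisfies
\begin{equation}\label{eq.cf}
E\Big[\exp\Big(i\int_0^tg\ud L\Big)\Big]=\exp\Big(\int_0^t\Psi(g(s))\ud s\Big).
\end{equation}
An operator-valued function $f$ is stochastically integrable on $[0,t]$ if for
each Borel set $C\subseteq[0,t]$ there is a $V$-valued random variable
$\int_Cf\ud L$ whose inner product with each $v\in V$ equals
$\int_0^t\1_Cf^*v\ud L$.

\section{Invariant measure}\label{se.invariant}

We work throughout under the standing assumption of \cite{KR}, that
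$s\mapsto T(s)B$ is stochastically integrable on bounded intervals. It is
equivalent to the existence of a weak solution of \eqref{eq.SCP} by
\cite[Th.~4.3]{KRcauchy}, and it allows us to define
\[
X_t:=\int_0^tT(s)B\ud L(s),\qquad \nu_t:=\text{law of }X_t\in\M(V).
\]
A measure $\nu\in\M(V)$ is called \emph{stationary}, or invariant, if
$\nu=T(t)\nu*\nu_t$ for all $t\ge0$.

The law $\nu_t$ is infinitely divisible. Its characteristics $(c_t,S_t,\xi_t)$,
in terms of which the main theorem is formulated, are given by
\begin{align}
\scapro{c_t}{v}&=\int_0^ta(B^*T^*(s)v)\ud s
+\int_V\scapro{h}{v}\big(\1_{B_V}(h)-\1_{B_\R}(\scapro{h}{v})\big)\,\xi_t(\udd h),
\notag\\
\scapro{S_tv}{v}&=\int_0^t\scapro{T(s)BQB^*T^*(s)v}{v}\ud s,\label{eq.St}\\
\int_Vf\ud\xi_t&=\int_0^t\int_Uf(T(s)Bu)\,\mu(\udd u)\ud s,\label{eq.xit}
\end{align}
where $f\ge0$ is any Borel function of finitely many linear functionals with
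$f(0)=0$; see \cite[Sec.~5]{OU} and \cite[Sec.~3]{KR}. We shall not need the
formula for $c_t$.

Let $s\le t$. By \eqref{eq.cf}, the increment $X_t-X_s$ has the characteristic
function $\exp\int_s^t\Psi(B^*T^*(r)v)\ud r=\phi_{\nu_{t-s}}(T^*(s)v)$. Its law
is therefore $T(s)\nu_{t-s}$, and splitting the integral over $[0,t]$ at $s$
gives
\begin{equation}\label{eq.skew}
\nu_t=\nu_s*T(s)\nu_{t-s}.
\end{equation}
Letting $t\to\infty$, we see that the limit of $(\nu_t)$ is stationary whenever
it exists. Put $\kappa_t:=\kappa(\nu_t)$. Since characteristics add in
\eqref{eq.skew},
\begin{equation}\label{eq.increment}
\text{the law of $X_t-X_s$ has drift $c_t-c_s$ and $\kappa$-value
$\kappa_t-\kappa_s$.}
\end{equation}
For the same reason $\kappa_t$ and $\xi_t$ increase with $t$. Define
\[
\kappa_\infty:=\lim_{t\to\infty}\kappa_t\in[0,\infty],\qquad
\xi_\infty(C):=\lim_{t\to\infty}\xi_t(C)\quad\text{for Borel sets }C.
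\]
As an increasing limit of measures, $\xi_\infty$ is a Borel measure, and
$\int f\ud\xi_t\uparrow\int f\ud\xi_\infty$ for all Borel functions $f\ge0$. In
particular, \eqref{eq.xit} holds for $t=\infty$.

The following is Theorem 3.6 of \cite{KR}, supplemented by its last sentence.

\begin{thm}\label{th.main}
The laws $\nu_t$ converge in $\M(V)$ as $t\to\infty$ if and only if
\begin{enumerate}[{\rm(a)}]
\item $c_t$ converges in $V$ as $t\to\infty$;
\item $\displaystyle\int_0^\infty\tr\big[T(s)BQB^*T^*(s)\big]\ud s<\infty$;
\item $\displaystyle\sup_{n\ge1}\int_0^\infty\!\!\int_U
\Big(\sum_{k=1}^n\scapro{u}{B^*T^*(s)h_k}^2\wedge1\Big)\mu(\udd u)\ud s<\infty$;
\item $\displaystyle\limsup_{m\to\infty}\,\sup_{n\ge m}\int_0^\infty\!\!\int_U
\Big(\sum_{k=m}^n\scapro{u}{B^*T^*(s)h_k}^2\wedge1\Big)\mu(\udd u)\ud s=0$.
\end{enumerate}
Moreover, Condition {\rm(d)} follows from Condition {\rm(c)}.
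\end{thm}

The proof rests on two inequalities for $\kappa$. Let $\gamma_n$ be the
standard Gaussian measure on $\pi_nV$. For $h\in V$ and a positive symmetric
operator $S$ we have, as $n\to\infty$,
\begin{equation}\label{eq.gauss}
\begin{gathered}
\int\scapro{Sv}{v}\,\gamma_n(\udd v)\uparrow\tr S,\qquad
\int\scapro{h}{v}^2\,\gamma_n(\udd v)\uparrow\|h\|^2,\\
\int\big(1-\cos\scapro{h}{v}\big)\,\gamma_n(\udd v)
=1-e^{-\|\pi_nh\|^2/2}\uparrow1-e^{-\|h\|^2/2}\ge\tfrac13\big(\|h\|^2\wedge1\big).
\end{gathered}
\end{equation}
To \emph{average} an inequality in $v$ means to integrate it against $\gamma_n$
and let $n\to\infty$, using Tonelli's theorem, monotone convergence and
\eqref{eq.gauss}.

\begin{lemma}\label{le.upper}
If $X$ has an infinitely divisible law $\nu$ with drift $c$, then
\[
E\big[\|X-c\|^2\wedge1\big]\le6\,\kappa(\nu).
\]
\end{lemma}

\begin{proof}
We may assume $c=0$. Since $\operatorname{Re}\Phi\le0$ in \eqref{eq.LK}, we
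have $|1-e^\Phi|\le|\Phi|$. Together with $|e^{ix}-1-ix|\le x^2/2$ and
$|e^{ix}-1|\le2$, this gives
\[
E\big[1-\cos\scapro{X}{v}\big]\le|\Phi(v)|
\le\tfrac12\scapro{Sv}{v}+\tfrac12\int_{B_V}\scapro{h}{v}^2\,\xi(\udd h)
+2\xi(B_V^c).
\]
Averaging yields $\frac13E[\|X\|^2\wedge1]\le2\kappa(\nu)$.
\end{proof}

\begin{lemma}\label{le.lower}
Let $\nu$ be infinitely divisible and let $\rho\in\M(V)$ satisfy
$|\phi_\rho|\le|\phi_\nu|$. If $\rho(\|h\|>r)\le\frac1{16}$, then
$\kappa(\nu)\le6(1+r^2)$.
\end{lemma}

\begin{proof}
Define $q(v):=\int_{\|h\|\le r}\scapro{h}{v}^2\,\rho(\udd h)$ and
\[
\psi(v):=-\log|\phi_\nu(v)|
=\tfrac12\scapro{Sv}{v}+\int_V\big(1-\cos\scapro{h}{v}\big)\,\xi(\udd h).
\]
If $q(v)\le1$, then $\psi(v)\le1$, because
\[
|\phi_\nu(v)|\ge\operatorname{Re}\phi_\rho(v)
\ge1-\tfrac12q(v)-2\rho(\|h\|>r)\ge\tfrac38>e^{-1}.
\]
For arbitrary $v$, choose $N\in\N$ with $\sqrt{q(v)}<N\le\sqrt{q(v)}+1$. Then
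$q(v/N)\le1$, and the inequality $1-\cos Nx\le N^2(1-\cos x)$ implies
\[
\psi(v)\le N^2\psi(v/N)\le N^2\le2+2q(v).
\]
Averaging yields $\frac13\kappa(\nu)\le2+2r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
By \eqref{eq.St}, the integral in (b) equals $\lim_{t\to\infty}\tr S_t$. By
\eqref{eq.xit} and monotone convergence, the supremum over $n$ in (d) equals
\[
J_m:=\int_V\Big(\sum_{k=m}^\infty\scapro{h}{h_k}^2\wedge1\Big)\,\xi_\infty(\udd h).
\]
Thus (c) states that $J_1=\int_V(\|h\|^2\wedge1)\,\xi_\infty(\udd h)$ is finite,
and then $J_m\to0$ by dominated convergence. Hence (c) implies (d), and
(b)--(d) together are equivalent to $\kappa_\infty<\infty$.

\emph{Sufficiency}: put $Z_t:=X_t-c_t$. Lemma \ref{le.upper} and
\eqref{eq.increment} give
$E[\|Z_t-Z_s\|^2\wedge1]\le6(\kappa_t-\kappa_s)$ for $s\le t$. By completeness,
\begin{equation}\label{eq.centred}
\kappa_\infty<\infty\quad\Longrightarrow\quad
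Z_t\text{ converges in probability to some }Z.
\end{equation}
If (a) holds as well, then $X_t=Z_t+c_t$ converges in probability, and so
$\nu_t$ converges weakly.

\emph{Necessity}: let $\nu_t\to\nu$. By \eqref{eq.skew}, the function
$t\mapsto|\phi_{\nu_t}(v)|$ decreases, so that $|\phi_\nu|\le|\phi_{\nu_t}|$ for
all $t$. Lemma \ref{le.lower} with $\rho=\nu$ bounds $\kappa_t$ independently
of $t$. This proves (b)--(d), and $Z_t\to Z$ by \eqref{eq.centred}.

To prove (a), let $t_n\to\infty$. Both $X_{t_n}$ and $Z_{t_n}$ converge in
law, so there is a compact set $K$ which contains each of them with probability
greater than $\frac12$. These two events intersect, and hence
$c_{t_n}=X_{t_n}-Z_{t_n}$ lies in the compact set $K-K$. Every limit point $c$
satisfies $\phi_\nu(v)=e^{i\scapro{c}{v}}E[e^{i\scapro{Z}{v}}]$ for all $v$.
The last factor is non-zero for small $v$, so this identity determines $c$.
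Therefore $c_t$ converges.
\end{proof}

\begin{remark}
The redundancy of (d) relies on the standing assumption, without which the
measures $\nu_t$ in the theorem are not defined. We make no such claim for the
similar conditions in \cite{OU} which characterise stochastic integrability.
\end{remark}

If the semigroup is stable, that is $T(t)v\to0$ for all $v\in V$, then Theorem
\ref{th.main} decides whether a stationary measure exists. This is known from
\cite[Prop.~6.1]{CM87} and \cite[Th.~3.13]{KR}; we include the argument for
completeness.

\begin{thm}\label{th.stable}
For a stable semigroup and $\nu\in\M(V)$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\nu$ is stationary;
\item $\nu_t\to\nu$ as $t\to\infty$;
\item $\nu_{t_j}\to\nu$ for some sequence $t_j\to\infty$.
\end{enumerate}
In particular, there is at most one stationary measure.
\end{thm}

\begin{proof}
Stability gives $T(t)\rho\to\delta_0$ for every $\rho\in\M(V)$. Hence
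$\nu=T(t)\nu*\nu_t$ implies (b) by Slutsky's lemma, and (b) implies (c). Given
(c), let $j\to\infty$ in the identity
$T(t)\nu_{t_j}*\nu_t=\nu_{t+t_j}=T(t_j)\nu_t*\nu_{t_j}$ to obtain (a).
\end{proof}

\section{The case of exponentially stable semigroups}\label{se.stable}

If $\|T(t)\|_{\rm op}\le Ce^{-\lambda t}$ for some $C,\lambda>0$, only the
large jumps matter. For genuine L\'evy noise, results of this kind go back to
\cite[Th.~6.7]{CM87}. We use the familiar device of sampling at equidistant
times, which lets us estimate the genuine characteristics of a single law
$\nu_p$ instead of the cylindrical ones of $L$.

\begin{thm}\label{th.exp}
For an exponentially stable semigroup, a stationary measure exists if and only
if $\xi_\infty(\|h\|>1)<\infty$.
\end{thm}

\begin{proof}
If a stationary measure exists, then
$\xi_\infty(\|h\|>1)\le\kappa_\infty<\infty$ by Theorems \ref{th.stable} and
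\ref{th.main}.

Conversely, choose $p>0$ such that $F:=T(p)$ has norm at most $\frac12$. By
\eqref{eq.skew} and \eqref{eq.image} we have
$\xi_\infty=\sum_{j\ge0}\xi_p\circ(F^j)^{-1}$. Since $\|F^jh\|$ is at least
halved at each step,
\[
\sum_{j\ge0}\big(\|F^jh\|\wedge1\big)\le\#\{j\ge0:\|F^jh\|>1\}+2 .
\]
Consequently, the numbers $b_j:=\int_{B_V^c}(\|F^jh\|\wedge1)\,\xi_p(\udd h)$
satisfy
\[
\sum_{j\ge0}b_j\le\xi_\infty(\|h\|>1)+2\xi_p(B_V^c)<\infty .
\]
The increment $X_{(j+1)p}-X_{jp}$ has the law $F^j\nu_p$, and
$\1_{B_V}(F^jh)-\1_{B_V}(h)$ vanishes unless $\|F^jh\|<1\le\|h\|$. Thus
\eqref{eq.increment} and \eqref{eq.image} give
\[
\|c_{(j+1)p}-c_{jp}\|\le2^{-j}\|c_p\|+b_j,\qquad
\kappa_{(j+1)p}-\kappa_{jp}\le4^{-j}\kappa_p+b_j .
\]
It follows that $(c_{jp})_j$ converges and that $\kappa_\infty<\infty$. By
\eqref{eq.centred} the sequence $(\nu_{jp})_j$ converges, and its limit is
stationary by Theorem \ref{th.stable}.
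\end{proof}

From now on let $U=V$ and $B=\mathrm{Id}$, and let the semigroup be given by
\begin{equation}\label{eq.spectral}
T(t)h_k=e^{-\lambda_kt}h_k,\qquad
0<\lambda_1\le\lambda_2\le\cdots,\quad\lambda_k\to\infty .
\end{equation}
It is exponentially stable. For $m\le n$ define
\[
\tau_{m,n}(u):=\max_{m\le k\le n}\frac{\log^+|\scapro{u}{h_k}|}{\lambda_k}.
\]
Theorem 4.1 of \cite{KR} is the equivalence of (a) and (b) below under the
assumption $\sum_k1/\lambda_k<\infty$. That assumption implies \eqref{eq.HS},
because $e^{-x}\le1/x$ for $x>0$.

\begin{thm}\label{th.heat}
Suppose that the semigroup \eqref{eq.spectral} satisfies
\begin{equation}\label{eq.HS}
\sum_{k=1}^\infty e^{-\lambda_kt}<\infty\qquad\text{for some }t>0.
\end{equation}
Then the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item a stationary measure exists;
\item $\displaystyle\sup_{n\ge1}\int_U\tau_{1,n}\ud\mu<\infty$ \ and \
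$\displaystyle\limsup_{m\to\infty}\,\sup_{n\ge m}\int_U\tau_{m,n}\ud\mu=0$;
\item $\displaystyle\sup_{n\ge1}\int_U\tau_{1,n}\ud\mu<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For $s\ge0$ we have $\tau_{m,n}(u)>s$ precisely if
$e^{-\lambda_ks}|\scapro{u}{h_k}|>1$ for some $k\in\{m,\dots,n\}$.

(a) $\Rightarrow$ (b). As in \cite{KR}, this observation gives
\[
\int_U\tau_{m,n}\ud\mu=\int_0^\infty\mu(\tau_{m,n}>s)\ud s
\le\int_0^\infty\!\!\int_U
\Big(\sum_{k=m}^n\scapro{u}{T^*(s)h_k}^2\wedge1\Big)\mu(\udd u)\ud s,
\]
and Theorems \ref{th.stable} and \ref{th.main} apply. The implication
(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). By \eqref{eq.HS} and dominated convergence there is
$r>0$ with $\sum_ke^{-2\lambda_kr}\le1$. If $\tau_{1,n}(u)\le s$, then
\[
\|\pi_nT(r+s)u\|^2
=\sum_{k=1}^ne^{-2\lambda_kr}\big(e^{-\lambda_ks}\scapro{u}{h_k}\big)^2\le1 .
\]
Splitting the time integral in \eqref{eq.xit} at $r$, we obtain
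\begin{align*}
\xi_\infty(\|\pi_nh\|>1)
&=\xi_r(\|\pi_nh\|>1)+\int_0^\infty\mu\big(\|\pi_nT(r+s)u\|>1\big)\ud s\\
&\le\kappa_r+\int_U\tau_{1,n}\ud\mu .
\end{align*}
Letting $n\to\infty$ gives $\xi_\infty(\|h\|>1)<\infty$, and Theorem
\ref{th.exp} completes the proof.
\end{proof}

\begin{remark}
Condition \eqref{eq.HS} is equivalent to
$\sum_ke^{-\lambda_kt}/\lambda_k<\infty$ for some $t>0$, which is the
hypothesis used by Chojnowska-Michalik \cite{CM97} for genuine L\'evy noise. It
is noted in \cite[Rem.~4.3]{KR} that this hypothesis also suffices for
symmetric cylindrical noise without a Gaussian part. Theorem \ref{th.heat}
needs no such restriction.
\end{remark}

\begin{example}
For the Dirichlet Laplacian on a bounded smooth domain in $\R^d$, Weyl's law
gives $\lambda_k\asymp k^{2/d}$. The series $\sum_k1/\lambda_k$ converges only
for $d=1$, whereas \eqref{eq.HS} holds for every $d$. Thus Theorem
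\ref{th.heat} applies in every dimension, to every cylindrical L\'evy process
for which the heat equation has a solution.
\end{example}

\begin{example}
Condition \eqref{eq.HS} cannot be weakened. If it fails, choose $n_j$ such that
$u_j:=h_1+\dots+h_{n_j}$ satisfies $\|T(2^j)u_j\|>1$, and let $L$ be the
compound Poisson process with L\'evy measure
$\mu=\sum_{j\ge1}2^{-j}\delta_{u_j}$. Every $\tau_{m,n}$ vanishes $\mu$-almost
everywhere, so (b) and (c) of Theorem \ref{th.heat} hold. However,
$\|T(s)u_j\|>1$ for all $s\le2^j$, and hence
$\xi_\infty(\|h\|>1)\ge\sum_j2^{-j}2^j=\infty$. By Theorem \ref{th.exp} there
is no stationary measure.
\end{example}

\end{document}
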